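\documentclass[11pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{A sieve problem beyond power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an arithmetic function $\theta$, let $B(x)$ count the integers $p_1^{\alpha_1}\cdots p_k^{\alpha_k}\le x$, $p_1<\dots<p_k$, with $p_{j+1}\le\theta(p_1^{\alpha_1}\cdots p_j^{\alpha_j})$ for all $j$. In the case of density zero, asymptotic formulas for $B(x)$ have been limited to functions $\theta$ close to a fixed power. We prove an asymptotic formula for every sufficiently regular $\theta$ with $\theta(n)\ge\exp((\log\log n)^{5/3+\varepsilon})$, and in particular for every logarithmico-exponential function in this range. When $\theta(n)=n^{o(1)}$, the formula involves the first zero of the Airy function.
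\end{abstract}
\maketitle

\section{Introduction}

Given $\theta:\mathbb N\to[2,\infty)$, let $\cB$ consist of $1$ and the integers $n=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, $p_1<\dots<p_k$, for which
$$p_{j+1}\le\theta(p_1^{\alpha_1}\cdots p_j^{\alpha_j})\qquad(0\le j<k),$$
and put $B(x)=|\cB\cap[1,x]|$. Several familiar sequences arise in this way.
\begin{itemize}
\item A constant $\theta(n)=y$ gives the $y$-smooth numbers.
\item The choice $\theta(n)=yn$ gives the integers with $y$-dense divisors, and $\theta(n)=1+\sum_{d|n}d$ gives the practical numbers (see \cite{Saias,Ten,PDD}).
\item The choice $\theta(n)=yn^{1/i}$ governs the number of $i$-tuply $y$-densely divisible integers (see \cite{SW}).
\end{itemize}

Following work of Tenenbaum \cite{Ten} and Saias \cite{Saias}, Weingartner \cite{PDD} proved that $B(x)\sim c_\theta x/\log x$ when $\theta(n)$ is close to $n$. In \cite{SPA} he showed that $\cB$ has a natural density for every $\theta$, and that
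\begin{equation}\label{old}
B(x)=\frac{c_\theta x}{(\log x)^{\lambda_a}}\left(1+O\left(\frac1{\log x}\right)\right)
\end{equation}
if $\theta(n)\asymp n^a$ with $a\ge1$. Sarajian and Weingartner \cite{SW} considered $\theta(n)=yn^a$, uniformly in $y$. For fixed $y$ their results give \eqref{old} when $a=1/2,\dots,1/10$, and the order of magnitude $x/(\log x)^{\lambda_a}$ for every $a>0$. They also proved that
\begin{equation}\label{oldlambda}
\lambda_{1/b}=b(\log b-1+o(1))\qquad(b\to\infty).
\end{equation}

Our aim is to remove the requirement that $\theta$ resemble a fixed power. For $\theta(n)\asymp n^{\log\log n}$ or $\theta(n)=\exp(\sqrt{\log n})$, for instance, the general theorem of \cite{SPA} provides only an upper bound. We obtain an asymptotic formula when $\log\theta(n)/\log n$ tends to a positive limit or to infinity (Theorem \ref{T1}), and when it tends to zero (Theorem \ref{T2}). Together these cover every logarithmico-exponential $\theta$ with $\theta(n)\ge\exp((\log\log n)^{5/3+\varepsilon})$ (Corollary \ref{C3}). We also reduce the error $o(b)$ in \eqref{oldlambda} to $o(1)$ (Theorem \ref{T3}).

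\section{Statement of results}

Let $I(s)=\int_0^s(e^w-1)\,dw/w$. For $\lambda\ge0$ and $y>0$ put
\begin{equation}\label{qdef}
q_\lambda(y)=\frac{\Gamma(\lambda+1)}{2\pi i}\int_{\mathcal H}e^{ys-I(s)}\frac{ds}{s^{\lambda+1}},
\end{equation}
where $\mathcal H$ is Hankel's contour around $(-\infty,0]$. Thus $q_0=1$ and $q_1(y)=y-1$. For $c>0$ let $\Lambda(c)$ be the least $\lambda>0$ with $q_\lambda(c)=0$, and let $\Lambda(0)=0$. Lemma \ref{Lq} shows that $\Lambda$ is well defined and increasing. Comparing Theorem \ref{T1} with the results quoted above shows that $\Lambda(1/a)=\lambda_a$. Throughout, $c_\theta$ denotes a positive constant depending on $\theta$.

\begin{theorem}\label{T1}
Suppose that $\beta(n)=\log n/\log\theta(n)$ tends to a limit $c\in[0,\infty)$.
\begin{enumerate}
\item[(i)] The function $B(x)(\log x)^{\Lambda(c)}/x$ is a slowly varying function of $\log x$.
\item[(ii)] Suppose also that $\beta(n)=\beta_0(n)(1+O(\varepsilon(n)))$, where $\beta_0$ is positive and monotone, $\varepsilon\ge 0$ is non-increasing, and $\sum\varepsilon(n)/(n\log n)<\infty$. Then
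\begin{equation}\label{main1}
B(x)\sim c_\theta\,x\exp\Bigl(-\sum_{2\le n\le x}\frac{\Lambda(\beta(n))}{n\log n}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{main1} describes the whole transition from \eqref{old} to positive density, which occurs when the series converges.

\begin{corollary}\label{C1}
Let $a>0$ be fixed.
\begin{enumerate}
\item[(i)] If $\beta(n)=1/a+O(\varepsilon(n))$ with $\varepsilon$ as above, then $B(x)\sim c_\theta x/(\log x)^{\lambda_a}$. Conversely, if $\beta(n)\to1/a$ monotonically and $B(x)\asymp x/(\log x)^{\lambda_a}$, then $\sum|\beta(n)-1/a|/(n\log n)<\infty$.
\item[(ii)] If $\theta(n)\asymp n^{a\log\log n}$ for large $n$, then
$$B(x)\sim\frac{c_\theta\,x}{(\log\log x)^{e^{-\gamma}/a}},$$
where $\gamma$ is Euler's constant.
\end{enumerate}
\end{corollary}

When $\theta(n)/n$ is non-decreasing, \cite[Theorem 4]{SPA} identifies $\cB$ with the set of integers whose consecutive divisors satisfy $d_{j+1}\le\theta(d_j)$. For example, the number of $n\le x$ with $d_{j+1}\le2d_j^{\log\log(d_j+15)}$ for all $j$ is asymptotic to a constant times $x/(\log\log x)^{e^{-\gamma}}$.

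Next we consider $\theta(n)=n^{o(1)}$. Suppose that $\log x=g(\log\theta(x))$ for large $x$, where $g$ is increasing and three times continuously differentiable. Define
$$b(z)=g'(e^z),\qquad\xi(z)=\log b(z),\qquad\eta(z)=\xi(z)-\xi'(z).$$
We assume that, for some constant $\sigma<3/5$,
\begin{equation}\label{hyp}
\xi(z)\to\infty,\qquad0\le\xi'(z)\le\sigma\xi(z),\qquad\xi''(z)\ll\xi'(z)\qquad(z\ge z_0).
\end{equation}
Let $-\alpha=-2.3381...$ be the largest zero of the Airy function $\Ai$.

\begin{theorem}\label{T2}
Assume \eqref{hyp}. With $z=\log\log\theta(x)$ we have
\begin{equation}\label{main2}
B(x)\sim\frac{c_\theta\,x\,\eta(z)^{1/2}}{b(z)^{2/3}}
\exp\left(-\int_{z_0}^z\Bigl\{\Lambda(b)-\alpha\Bigl(\frac b2\Bigr)^{1/3}\bigl(\xi^{2/3}-\eta^{2/3}\bigr)\Bigr\}\,ds\right),
\end{equation}
where $b,\xi,\eta$ in the integrand are evaluated at $s$.
\end{theorem}

\begin{theorem}\label{T3}
As $b\to\infty$,
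$$\Lambda(b)=b\log b-b+\alpha\Bigl(\frac{b\log^2b}2\Bigr)^{1/3}-\frac{\log b}6+\frac12+O\left(\frac{(\log b)^{4/3}}{b^{1/3}}\right).$$
\end{theorem}

\begin{corollary}\label{C2}
Let $0<\varrho<1$ and $\theta(n)=\exp((\log n)^\varrho)$ for large $n$. With $r=1/\varrho-1$ and $b=(\log x)^{1-\varrho}/\varrho$, we have
$$B(x)\sim\frac{c_\theta\,x\sqrt{\log b}}{b^{2/3+1/(2r)}}\,e^{-F(b)/r},$$
where
$$F(b)=b\log b-2b+\frac{\alpha}{2^{1/3}}\int_{e^r}^b\Bigl(\frac{\log u-r}u\Bigr)^{2/3}du-\frac{\log^2b}{12}.$$
\end{corollary}

A logarithmico-exponential function is one built from the variable and real constants by finitely many algebraic operations, exponentials and logarithms \cite{Hardy}.

\begin{corollary}\label{C3}
Suppose that, for large $n$, $\theta$ agrees with a logarithmico-exponential function and $\theta(n)\ge\exp((\log\log n)^{5/3+\varepsilon})$, where $\varepsilon>0$. Then \eqref{main1} holds if $\beta$ is bounded, and \eqref{main2} holds otherwise.
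\end{corollary}

This is the range in which Hildebrand \cite{Hil} established Dickman's asymptotic formula for smooth numbers. As in his work, the restriction comes from the error term in the prime number theorem. On the Riemann Hypothesis our proofs allow any $\sigma<1$, and $5/3$ can be replaced by $1$. We give no rate of convergence in \eqref{main1} and \eqref{main2}, so \eqref{old} remains the more precise statement where it applies.

The Laplace transform method of \cite{SW,PDD,SPA} depends on a convolution equation, which is not available for general $\theta$. We work instead with Kubilius's model of independent prime exponents, and with its approximation by a Poisson process (compare \cite{Arr}). Then $B(x)/x$ is governed by the probability that a random path stays above a moving barrier. The functions $q_\lambda$, which are adjoint functions of the kind used in sieve theory \cite{Iwa}, serve as eigenfunctions. For Theorem \ref{T2} we change the measure so that the path follows the barrier. That the Airy function governs paths near a curved barrier is known from \cite{FS,Gro,ISV}, and a relative of Theorem \ref{T3} for sieves of large dimension is due to Tsang \cite{Tsang}. An additional difficulty here is that successive jumps of the path have almost equal size, so that a near-periodicity has to be ruled out (Lemmas \ref{LBM} and \ref{Lmix}).

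\section{Preliminaries}

Fix $0<\sigma<\sigma_1<3/5$ and put $\Delta(v)=\exp(-v^{\sigma_1})$. The Vinogradov--Korobov form of the prime number theorem implies
\begin{equation}\label{PNT}
\pi(y)=\operatorname{li}(y)+O\bigl(y\Delta(\log y)^2\bigr),\quad
\prod_{p\le y}\Bigl(1-\frac1p\Bigr)=\frac{e^{-\gamma}+O(\Delta(\log y)^2)}{\log y}.
\end{equation}
Let $\nu_p$ be independent random variables with $\PP(\nu_p=k)=(1-1/p)p^{-k}$ for $k\ge0$, and put
$$N(v)=\prod_{p\le e^v}p^{\nu_p},\qquad S(v)=\log N(v).$$
Mertens' estimates give
\begin{equation}\label{mom}
\EE e^{S(v)/v}\ll1\qquad(v\ge2).
\end{equation}
We call the path \emph{alive} at $v$ if $\theta(N(w))\ge e^w$ for $0\le w\le v$. This is equivalent to the two conditions $N(v)\in\cB$ and $\theta(N(v))\ge e^v$. A \emph{crossing} for $u$ is a value $v$ at which the path is alive and $S(v)+v=\log u$. There is at most one, since $S(v)+v$ is strictly increasing. Hence the probability of a crossing is
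$$\Pi(u)=\sum_{\substack{m\in\cB\\P^+(m)\le u/m\le\theta(m)}}\frac1m\prod_{p\le u/m}\Bigl(1-\frac1p\Bigr),$$
where $P^+(m)$ is the largest prime factor of $m$ and $P^+(1)=1$.

Let $B^*(x)$ count the $n\in\cB\cap(1,x]$ with $P^+(n)\le\theta(n/P^+(n))$. The last condition is automatic unless $P^+(n)^2\mid n$.

\begin{lemma}\label{Lcount}
For large $x$,
$$B^*(x)-B^*(x/2)=e^\gamma\int_{x/2}^x\Pi(u)\,du+O\Bigl(x\sum_m\PP(\mathcal E_m)\,\Delta(\log(x/m))\Bigr),$$
where $m$ runs over the members of $\cB$ with $P^+(m)\le x/m\le2\theta(m)$, and the $\mathcal E_m$ are the disjoint events $N(\log(x/m))=m$.
\end{lemma}

\begin{proof}
We are counting the products $mp$ with $m\in\cB$ and $p$ a prime in the interval $J_m=[P^+(m),\theta(m)]\cap(x/2m,x/m]$. By \eqref{PNT}, the number of such primes is
$$e^\gamma\int_{J_m}\prod_{p\le y}\Bigl(1-\frac1p\Bigr)dy+O\bigl(x\,\PP(\mathcal E_m)\,\Delta(\log(x/m))\bigr).$$
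Substitute $y=u/m$ and sum over $m$.
\end{proof}

\begin{lemma}\label{Lcouple}
Let $v$ be large and $v<v'\ll v$. Let $r(w)$ be non-decreasing on $[v,v']$, with $0\le\log r(w)\ll v^\sigma$. For $v<\log p\le v'$, give the $\nu_p$ independent geometric laws of ratio $r(\log p)/p$. They can be coupled with a Poisson process $w_1<w_2<\cdots$ of intensity $r(w)\,dw/w$ on $(v,v']$ so that the following holds outside an event of probability $O(\Delta(v)^{1/4})$. All $\nu_p\le1$, the primes $p_1<p_2<\cdots$ with $\nu_p=1$ are equal in number to the $w_i$, and $\sum|\log p_i-w_i|\le\Delta(v)^{1/4}$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(v)$ and $R=r(v')$. At a cost $O(R^2e^{-v})$ in probability, we may assume that each $\nu_p$ is at most $1$ and agrees with a Poisson variable of mean $r(\log p)/p$. Cut $(v,v']$ into $O(v\Delta^{-2/3})$ intervals of length at most $\Delta^{2/3}$. On each interval the means of the two Poisson counts differ by $O(R\Delta)$, by \eqref{PNT}. So all the counts can be made equal at a cost $O(vR\Delta^{1/3})$. The expected total displacement is then $O(R\Delta^{2/3})$, and Markov's inequality completes the proof.
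\end{proof}

\begin{lemma}\label{Lcone}
Let $0<\rho'<\rho$ and $C>0$. There are $\epsilon,C'>0$ with the following property. If $D>0$, $A_j>0$ and $M_j\ge0$ satisfy
$$A_{j+1}\le CM_j+\rho'A_j,\quad M_{j+1}\ge\rho M_j-\epsilon A_j,\quad A_j\ge D\rho^jA_0\qquad(j\ge0),$$
then $A_j\le C'M_j$ for all $j\ge j_0(\rho,\rho',D)$.
\end{lemma}

\begin{proof}
Put $d=(\rho-\rho')/2$, $C'=C/d$ and $\epsilon=d/C'$. As long as $A_j>C'M_j$ we have $A_{j+1}\le(\rho-d)A_j$. By the third hypothesis this stops after a bounded number of steps. Once $A_j\le C'M_j$, we have $A_{j+1}\le(\rho-d)C'M_j\le C'M_{j+1}$.
\end{proof}

In the time $\log v$, the Poisson analogue of $S(v)/v$ is the process $Y_s$ which satisfies $Y'=-Y$ between jumps and makes jumps of size $1$ at rate $1$. For $c\ge0$ and $y>0$ let
$$P_s^cf(y)=\EE_y\bigl[f(Y_s);\ Y>c\text{ on }[0,s]\bigr].$$

\begin{lemma}\label{Lq}
The function $\Lambda$ is an increasing bijection of $[0,\infty)$. It is smooth on $(0,\infty)$, $\Lambda'\asymp1$ on bounded sets, and
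\begin{equation}\label{small}
\Lambda(c)=e^{-\gamma}c+O(c^2\log(1/c))\qquad(c\to0).
\end{equation}
The function $\phi_c=q_{\Lambda(c)}1_{(c,\infty)}$ is positive on $(c,\infty)$, and $P^c_s\phi_c=e^{-s\Lambda(c)}\phi_c$. Let $K>1$ and $V(y)=y^{-1/2}+y^K$. If $\Lambda(c),\Lambda(c')\le K-1$, then
\begin{equation}\label{philip}
\phi_c+y|\phi_c'|\ll_K1+y^K,\qquad|\phi_c-\phi_{c'}|\ll_K|\sqrt c-\sqrt{c'}|\,V.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_\lambda$ and $\dot q=\partial q/\partial\lambda$. Replacing $s$ by $s/y$ in \eqref{qdef} gives, locally uniformly in $\lambda$,
\begin{equation}\label{qinf}
q(y)=y^\lambda(1+O(1/y)),\qquad\dot q(y)=y^\lambda(\log y+O(1))\qquad(y\ge1).
\end{equation}
Integration by parts gives
\begin{equation}\label{qeq}
yq'(y)=q(y+1)+(\lambda-1)q(y).
\end{equation}
It follows that $e^{\lambda s}q(Y_s)$ and $e^{\lambda s}(\dot q+sq)(Y_s)$ are martingales.

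Let $\lambda>0$. Then $\EE_yq(Y_s)\to0$, while $Y_s$ converges in law to a positive random variable. By Fatou's lemma, $q$ cannot be positive on all of $(0,\infty)$. Let $c=c(\lambda)$ be its largest zero. It is simple, since $cq'(c)=q(c+1)>0$. In view of \eqref{qinf}, $c(\lambda)$ is therefore smooth. The process $Y$ has no downward jumps, so optional stopping gives $P_s^cq=e^{-\lambda s}q$ on $(c,\infty)$.

Suppose that $\dot q(c)\ge0$. Then $\dot q\ge-Cq$ on $(c,\infty)$ for some $C$, and stopping the second martingale gives
$$\dot q\ge e^{\lambda s}P^c_s(\dot q+sq)\ge(s-C)q$$
for every $s$, which is absurd. Hence $c'(\lambda)=-\dot q(c)/q'(c)>0$. As $q_0=1$, we have $c(\lambda)\to0$ when $\lambda\to0$. Suppose that $c(\lambda)$ were bounded by $c^*$. Evaluating $P_1^cq=e^{-\lambda}q$ at a point where $q$ is least on $J=[c^*+1,c^*+2]$, we would get $e^{-\lambda}\ge\inf_JP_1^{c^*}1_J>0$ for all $\lambda$. Thus $c(\lambda)$ is an increasing bijection of $(0,\infty)$, and $\Lambda$ is its inverse.

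As $s\to-\infty$, $e^{-I(s)}+e^\gamma s$ decays exponentially. For $0<\lambda<1$, Hankel's formula therefore gives $y^{1-\lambda}q(y)\to-e^\gamma\lambda$ as $y\to0$, and \eqref{qeq} integrates to
$$y^{1-\lambda}q(y)=\int_0^yu^{-\lambda}q(u+1)\,du-e^\gamma\lambda.$$
Let $\lambda\to0$. Since $q(u+1)=1+O(\lambda)$ for $u\le 1$, we obtain $c^{1-\lambda}=e^\gamma\lambda(1+O(\lambda))$, which implies \eqref{small}. The identity and its derivative in $\lambda$ also show that $q\ll1$ and $\dot q\ll1/y$ on $[c,1]$, and that $c\dot q(c)\to-e^\gamma$. As $cq'(c)\to1$, we get $\Lambda'(c)\to e^{-\gamma}$.

The first bound in \eqref{philip} now follows from \eqref{qinf} and \eqref{qeq}. The second follows by integrating $\partial\phi_c/\partial c\ll1_{y>c}(1/y+y^K)\ll c^{-1/2}V$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $\lambda=\Lambda(c)$, $\phi=\phi_c$ and $P_s=P_s^c$. Let $V$ be as in Lemma \ref{Lq}, with a large constant $K\ge2\lambda+2$. For large $z$ define a measure $\mu_z$ on $(0,\infty)$ by
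$$\mu_z(f)=\EE\bigl[f(S(e^z)/e^z);\ \text{alive at }e^z\bigr],$$
and put $M(z)=\mu_z(\phi)$.

For $N(v)>1$, the condition $\theta(N(v))\ge e^v$ says that $S(v)/v\ge\beta(N(v))$. So for every $\epsilon>0$ and large $v$, it holds if $S(v)/v>c+\epsilon$ and fails if $S(v)/v<c-\epsilon$. Over a bounded interval of time starting at $z$, Lemma \ref{Lcouple} with $r=1$ couples $S(v)/v$ with the process $Y$ started at the same point $y$. When the coupling succeeds, the minima and the final values of the two paths agree up to a factor $1+o(e^{-z})$. In both processes, $V^2$ at the final value has mean $O(V(y)^2)$, by \eqref{mom}. By the Cauchy--Schwarz inequality, failure of the coupling thus contributes $O(e^{-z}V(y))$ to the mean of any $f\ll V$.

\begin{lemma}\label{Lqsd}
We have $\mu_z(V)\ll M(z)$, and $M(z+s)\sim e^{-\lambda s}M(z)$ uniformly for bounded $s$. There is a non-zero measure $\nu$ on $(c,\infty)$ such that $\mu_z(f)/M(z)\to\nu(f)$ for every bounded continuous $f$ on $(0,\infty)$ which vanishes on $(0,c]$.
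\end{lemma}

\begin{proof}
Let $f=\phi$, or let $f$ be continuous with compact support in $(c,\infty)$. We claim that, uniformly for bounded $s\ge0$,
\begin{equation}\label{step1}
\mu_{z+s}(f)=\mu_z(P_sf)+o(\mu_z(V)).
\end{equation}
By the coupling, it suffices to consider paths with $|\min Y-c|\le\epsilon$. If $c>0$, such a path either ends within $\epsilon$ of $c$, where $f$ is small, or jumps from within $\epsilon$ of $c$, which has probability $O(\epsilon)$. If $c=0$, it starts at a point $y\ll\epsilon$, where $V(y)\gg\epsilon^{-1/2}$ while $P_s|f|\ll1$. This proves \eqref{step1}.

Let $J=[c+1/3,\infty)$. A path from $J$ which makes enough early jumps stays alive and ends in $J$. Hence $\mu_{z+1}(J)\ge\rho\mu_z(J)$ for large $z$, with $0<\rho\le e^{-\lambda}$ depending only on $c$. If $c=0$, one jump at any time suffices, and we take $\rho=0.62$, which lies between $e^{-1/2}$ and $1-1/e$.

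Choose $K$ with $2e^{-K}<\rho$. For a small fixed $\epsilon$ and some $\rho'<\rho$ we then have
\begin{equation}\label{lyap}
P_1^{\max(0,c-\epsilon)}V\le C\phi+\rho'V.
\end{equation}
Indeed, for large $y$ the left side is at most $2e^{-K}V$. If $c>0$ and $y\le c+\epsilon$, it is $O(\sqrt\epsilon)$, since survival has probability $O(\epsilon)$. If $c=0$ and $y\le1$, it is at most $e^{-1/2}y^{-1/2}+O(1)$. On the remaining compact set, $\phi\gg1$.

Fix a large $Z$. For $z\in[Z,Z+1]$ we have $\mu_z(V)\ll_Z1$, and $\mu_z(J)\gg_Z1$ because $N(e^z)$ may be a large power of $2$. Lemma \ref{Lcone} applies to $A_j=\mu_{z+j}(V)$ and $M_j=M(z+j)$, after a slight increase of $\rho'$. It gives $\mu_z(V)\ll M(z)$ for all large $z$. The second assertion now follows from \eqref{step1}.

For the last one we use Harris's theorem in the following form \cite{HM}. Suppose that a Markov kernel $Q$ and a function $U\ge0$ satisfy $QU\le\kappa U+C$ with $\kappa<1$, and that on each set $\{U\le R\}$ the measures $Q(y,\cdot)$ have a common non-zero minorant. Then there are a probability measure $\varpi$ and $\kappa'<1$ such that $Q^nF-\varpi(F)\ll\kappa'^n(1+U)$ for bounded $F$.

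Take $QF=e^\lambda P_1(\phi F)/\phi$ on $(c,\infty)$ and $U=V/\phi$. The first hypothesis follows from \eqref{lyap}. The set $\{U\le R\}$ is compact in $(c,\infty)$, so no path from it reaches $c$ before some time $s_0\in(0,1)$. A path with exactly $k>ec$ jumps, all at times $s_i<s_0$, survives and ends at $(y+\sum e^{s_i})/e$. The sum has a positive continuous density on $(k,ke^{s_0})$, and taking $k$ large gives the minorant. Hence
$$e^{\lambda n}P_nf=\nu(f)\phi+O(\kappa'^nV),\qquad\nu(f)=\varpi(f/\phi),$$
for continuous $f$ of compact support in $(c,\infty)$. Insert this in \eqref{step1}, and let first $z$ and then $n$ tend to infinity. A general $f$ is within $\epsilon V$ of one with compact support, for any $\epsilon>0$.
\end{proof}

\begin{lemma}\label{Lcross1}
The ratio $\Pi(u)/M(\log\log u)$ tends to a positive limit.
\end{lemma}

\begin{proof}
Let $z=\log\log u$ and let $R$ be large and fixed. Let $f_R(y)$ be the probability that $Y$, started at $y$, meets the curve $Y_s+1=e^{R-s}$ before it reaches $c$. We put $f_R=0$ on $(0,c]$.

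Suppose that $y\le2e^{R/2}$. Almost surely, no jump begins or ends on the curve or on the barrier $c$, and the path does not meet both at once. For the path without jumps, this is because it reaches a barrier $c>0$ well before the curve. So the outcome is almost surely unaffected by small changes in $y$, the jumps and the barrier. It follows that $f_R$ is continuous in this range. By Lemma \ref{Lcouple}, it is also the locally uniform limit of the probability of a crossing for $u$, given a live path at position $y$ at time $z-R$.

Moreover, $f_R(y)>0$ for $c<y\le 2e^{R/2}$. Indeed, early jumps can bring $e^sY_s$ into $(ce^R/(1+c),e^R-2)$, after which a path without further jumps meets the curve above $c$.

A path with a crossing before time $z-R$ is alive at that time, at a position $y\ge e^R-1$. Let $\chi$ be continuous, with $1_{y\le e^{R/2}}\le\chi(y)\le1_{y\le2e^{R/2}}$. Lemma \ref{Lqsd} gives
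$$0\le\Pi(u)-\mu_{z-R}(\chi f_R)+o(M(z))\le e^{-KR/2}\mu_{z-R}(V)\ll e^{-R}M(z).$$
Thus all limit points of $\Pi(u)/M(z)$ lie in an interval of length $O(e^{-R})$ with left endpoint $e^{\lambda R}\nu(\chi f_R)$, which is positive for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Put $t=\log x$. The sum over $m$ in Lemma \ref{Lcount} is at most
$$\Delta(\sqrt t)+\PP\bigl(S(\sqrt t)\ge t-\sqrt t\bigr),$$
which is smaller than any fixed power of $1/t$, by \eqref{mom}. The same is true of $(B(x)-B^*(x))/x$, since an integer with $P^+(n)^2\mid n$ is either $e^{\sqrt t}$-smooth or divisible by the square of a prime exceeding $e^{\sqrt t}$. By Lemmas \ref{Lqsd} and \ref{Lcross1}, $\Pi(x)$ is regularly varying of index $-\lambda$ as a function of $t$. Summing over dyadic intervals gives $B(x)\sim e^\gamma x\Pi(x)$, and (i) follows.

(ii) Regard $\beta_0$ and $\varepsilon$ as continuous monotone functions of $u=\log\log n$, so that $\int^\infty\varepsilon(u)\,du<\infty$. We construct a function $c(z)$ and numbers $c_j^\pm\to c$ such that
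\begin{equation}\label{cj}
\sum_j\Bigl(\sqrt{c_j^+}-\sqrt{c_j^-}\Bigr)<\infty,
\end{equation}
with the following property. For $j\le z\le j+1$ and $v=e^z$ we have $c_j^-\le c(z)\le c_j^+$, and the condition $\theta(N(v))\ge e^v$ holds if $y=S(v)/v>c_j^+$ and fails if $y<c_j^-$.

If $c>0$, only the values $y\in[c/2,2c]$ are in doubt, and for these $\log\log N(v)=z+O(1)$. We take $c(z)=\beta_0(z)$ and
$$c_j^\pm=\beta_0(j)\pm C\bigl(|\beta_0(j-C)-\beta_0(j+C)|+\varepsilon(j-C)\bigr).$$
If $c=0$, then $\beta_0$ is non-increasing. Define $u(z)$ by $z=u-\log\beta_0(u)$, and let $c(z)=\beta_0(u(z))$. Since $\log\log N(v)=u(z)+\log(y/c(z))$, we may take
$$c_j^+=c(j)\bigl(1+C\varepsilon(u(j)-1)\bigr),\qquad c_j^-=c(j+1)\bigl(1-C\varepsilon(u(j)-1)\bigr).$$
Here \eqref{cj} holds because $\int^\infty\sqrt{\beta_0}\,\varepsilon(u-1)\,(du-d\beta_0/\beta_0)<\infty$.

Multiply $c_j^\pm$ by $1\pm e^{-j}$ to allow for the coupling. This preserves \eqref{cj}. Let $M_1(z)=\mu_z(\phi_{c(z)})$, so that $M_1(z)\sim M(z)$ by \eqref{philip}. For $0\le s\le1$, the value $M_1(j+s)$ lies between the two numbers $\mu_j(P_s^{c_j^\pm}\phi_{c(j+s)})$, up to an error $O(e^{-j}M(j))$. Using \eqref{philip}, we replace $\phi_{c(j+s)}$ by the eigenfunction $\phi_{c_j^\pm}$, and afterwards $\phi_{c_j^\pm}$ by $\phi_{c(j)}$. The result is
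$$\frac{M_1(j+s)}{M_1(j)}=\exp\Bigl(-\int_j^{j+s}\Lambda(c(z))\,dz+O\Bigl(\sqrt{c_j^+}-\sqrt{c_j^-}+e^{-j}\Bigr)\Bigr).$$
The errors are summable. Therefore $B(x)/x$ is asymptotic to a positive constant times $\exp(-\int^z\Lambda(c(s))\,ds)$, where $z=\log\log x$.

If $c=0$, this integral equals $\int^{u(z)}\Lambda(\beta_0)(du-d\beta_0/\beta_0)$. The second part converges, since $\Lambda(\beta_0)\ll\beta_0$, and
$$\int_{u(z)}^z\Lambda(\beta_0)\,du\ll c(z)\log(1/c(z))\to0.$$
In both cases we may therefore use $\int^z\Lambda(\beta_0(u))\,du$ instead. As $\Lambda'\ll1$, this differs from the sum in \eqref{main1} by a convergent quantity.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We include a second parameter, which will be needed for Theorem \ref{T2}. Let $b$ be large and $\eta\asymp\log b$. Put
\begin{equation}\label{dt}
\delta=(2\eta/b)^{1/3},\qquad\tau=\delta/\eta,
\end{equation}
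and
$$\mathcal Af(x)=-(x+b)f'(x)+b\bigl(f(x+1)-f(x)\bigr)-\eta xf(x).$$
Let $E(s)=(e^s-1-s)/s^2$, and let $\mathcal C$ consist of the rays $\arg w=\pm2\pi/3$, oriented upwards. Define
\begin{equation}\label{Phi}
\Phi(y)=\Phi(y;a,\delta,\tau)=\frac1{2\pi i}\int_{\mathcal C}\exp\Bigl(yw-\int_0^w\frac{2u^2E(\delta u)+a}{1+\tau u}\,du\Bigr)dw.
\end{equation}

\begin{lemma}\label{LAiry}
Let $\epsilon_0$ be a small constant, $0\le a\le3$, $0<\delta<\epsilon_0$ and $0<\tau<\epsilon_0\delta$. The functions $\Phi$, $\Phi'$, $y\Phi'$, and their derivatives of any fixed order in $a,\delta,\tau$, are bounded uniformly for $y\ge0$. The equation $\Phi(0)=0$ has a unique root $a=\alpha^*(\delta,\tau)$, and
$$\alpha^*=\alpha-\delta/6+\tau/2+R(\delta,\tau),\qquad R\ll\delta^2,\quad\nabla R\ll\delta.$$
If \eqref{dt} holds, then $f(x)=\Phi(\delta x)$ satisfies $\mathcal Af=(1-a/\tau)f$ for $x\ge 0$.
\end{lemma}

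\begin{proof}
We have $\re E\ge0$ on the imaginary axis, and $E(s)\sim-1/s$ at infinity in the left half-plane. By the minimum principle, $\re E>0$ on $\mathcal C$. We claim that, for $u=re^{\pm2\pi i/3}$,
$$\re\frac{E(\delta u)}{1+\tau u}\gg\frac1{(1+\delta r)(1+\tau r)}.$$
If $\delta r\le\epsilon_0^{-1/2}$, the denominator is close to $1$, and $|\arg E|$ is bounded away from $\pi/2$. Otherwise $\arg E$ is close to $\pm\pi/3$, while $\pm\arg(1+\tau u)\in[0,2\pi/3]$. This proves the claim.

Since $u^2du=r^2dr$, the integrand in \eqref{Phi} is $O(e^{-|w|-y|w|/2})$ when $\epsilon_0$ is small. Differentiation introduces only factors of polynomial growth in $w$, so the stated bounds hold.

At $\delta=\tau=0$ we have $\Phi(y)=\Ai(y-a)$. To first order in $\delta$ and $\tau$, the exponent in \eqref{Phi} is
$$(y-a)w-w^3/3-\delta w^4/12+\tau(w^4/4+aw^2/2).$$
A factor $w^j$ corresponds to $\Ai^{(j)}$. At $-\alpha$ we have $\Ai''=0$ and $\Ai^{(4)}=2\Ai'$, and $-\alpha$ is the only zero of $\Ai$ in $[-3,0]$. The assertions about $\alpha^*$ now follow from the implicit function theorem.

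Under \eqref{dt}, $f(x)$ is a constant multiple of $\int_{\mathcal C}e^{xs}G(s)\,ds$, where
$$G(s)=\exp\Bigl(-\int_0^s\frac{b(e^w-1-w)+a/\tau}{w+\eta}\,dw\Bigr).$$
Now $\mathcal Ae^{xs}=(b(e^s-1-s)-x(s+\eta))e^{xs}$ and
$$((s+\eta)G)'=\bigl(1-a/\tau-b(e^s-1-s)\bigr)G.$$
Integration by parts gives the last assertion.
\end{proof}

With $\delta,\tau$ as in \eqref{dt}, define
\begin{equation}\label{L2}
\begin{split}
\Lambda(b,\eta)&=b\log b-b+\alpha^*/\tau\\
&=b\log b-b+\alpha(b/2)^{1/3}\eta^{2/3}-\eta/6+1/2+R/\tau.
\end{split}
\end{equation}
Lemma \ref{LAiry} shows that
\begin{equation}\label{Rb}
R/\tau\ll\delta\eta,\qquad\partial(R/\tau)/\partial\eta\ll\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\eta=\xi=\log b$. It suffices to show that $\Lambda(b)=\Lambda(b,\xi)$. Put $\lambda=b\xi-b+a/\tau$. Then $G(s-\xi)$ is a positive multiple of $e^{bs-I(s)}s^{-\lambda-1}$. Deforming $\xi+\mathcal C$ into $\mathcal H$, we see that $\Phi(0)$ is a positive multiple of $q_\lambda(b)$. So $\Lambda(b,\xi)$ is the least $\lambda\ge b\xi-b$ with $q_\lambda(b)=0$.

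On the other hand, the generator of $Y$ multiplies $e^{\xi y}$ by $b-1-\xi y$. Hence $P_s^be^{\xi y}\le e^{-(b\xi-b+1)s}e^{\xi y}$. Since $\phi_b\ll_be^{\xi y}$, Lemma \ref{Lq} gives $\Lambda(b)\ge b\xi-b+1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $z$ is large, $v=e^z$, and $\delta,\tau$ are given by \eqref{dt}. Outside integrals, $b,\xi,\eta,\delta,\tau$ are evaluated at $z$. From \eqref{hyp} we have $\xi\ll v^\sigma$ and $\eta\asymp\xi$, and the logarithmic derivatives of $b,\eta,\delta,\tau$ are $O(\xi')$. These four functions therefore change by a factor $1+O(\delta)$ in a time $O(\tau)$. The quantity $\Delta_1=\Delta(v)^{1/5}$ is smaller than any fixed power of $1/(bv)$.

Let $X_z=(S(v)-g(v))/v$. A live path stays alive as long as $X\ge0$. Between jumps $X'=-X-b$, and each prime factor causes a jump of size $1$. We now put $\Xi(z)=\int_{z_0}^z(b\xi-b+1)\,ds$ and
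$$\mu_z(f)=e^{\Xi(z)}\,\EE\bigl[e^{\xi X_z}f(X_z);\ \text{alive at }v\bigr],\qquad A(z)=\mu_z(1).$$
The mass $A(z)$ is finite, since $\xi<v$.

Let $z\le z'\le z+1$. Let $\tilde\PP$ be the law under which $\nu_p$ has ratio $b(\log\log p)/p$ for $z<\log\log p\le z'$. If the jumps occur at times $s_i$, then
$$\sum\xi(s_i)=\int_z^{z'}\xi\,\bigl(dX+(X+b)\,ds\bigr)=[\xi X]_z^{z'}+\int_z^{z'}(\eta X+b\xi)\,ds.$$
With \eqref{PNT}, this shows that the likelihood ratio is
\begin{equation}\label{LR}
\frac{d\PP}{d\tilde\PP}=(1+O(\Delta_1))\exp\Bigl(-[\Xi+\xi X]_z^{z'}-\int_z^{z'}\eta X\,ds\Bigr).
\end{equation}
By the \emph{Poisson model} we mean the process $X$ with the same drift, whose jumps occur at rate $b$. In this model let
$$T_{z,z'}f(x)=\EE\Bigl[f(X_{z'})\exp\Bigl(-\int_z^{z'}\eta X\,ds\Bigr);\ X\ge0\text{ on }[z,z']\Bigm|X_z=x\Bigr].$$
We write $\|f\|_\Lip$ for the sum of $\sup|f|$ and the Lipschitz constant of $f$ on $[0,\infty)$.

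\begin{lemma}\label{Ltransfer}
For $z\le z'\le z+1$,
$$\mu_{z'}(f)=\mu_z(T_{z,z'}f)+O\bigl(\Delta_1\|f\|_\Lip A(z)\bigr).$$
\end{lemma}

\begin{proof}
Condition on $X_z$, and apply \eqref{LR} and Lemma \ref{Lcouple}. The weight $\exp(-\int\eta X)$ is at most $1$ on live paths. If the coupling succeeds, it changes $X_{z'}$ and $\int\eta X$ by $O(\Delta_1)$.

Survival is decided by the signs of $S(w_i-)-g(w_i)$ and $S(e^{z'})-g(e^{z'})$. If there are no jumps, the two paths are identical. Otherwise, with $b_1=b(z+1)$, a sign can change only if for some $i$ one of
$$S(w_i-)-g(w_i),\qquad S(w_i)-g(e^{z'})$$
is $O(b_1\Delta(v)^{1/4})$ in the Poisson model. Given $w_1,\dots,w_{i-1}$, this confines $w_i$ to a set of measure $O(b_1\Delta(v)^{1/4})$. Both the intensity and the expected number of points are at most $b_1$. The total probability is thus $O(b_1^3\Delta(v)^{1/4})=O(\Delta_1)$.
\end{proof}

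Let $W$ be Brownian motion with generator $d^2/dy^2$. For real $\vartheta$ put
$$\cP_\vartheta f(y)=\EE_y\Bigl[f(W_1)\exp\Bigl(-(1+i\vartheta)\int_0^1W\,ds\Bigr);\ W>0\text{ on }[0,1]\Bigr].$$
Let $\psi(y)=\Ai(y-\alpha)/\kappa_0$, where $\kappa_0>0$ is chosen so that $\int_0^\infty\psi^2=1$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(0,\infty)$.

\begin{lemma}\label{LBM}
Let $|f|\le1$. There is an absolute constant $c_1>0$ such that:
\begin{enumerate}
\item[(i)] $\|\cP_\vartheta f\|_\Lip\ll1+|\vartheta|$, and $\cP_\vartheta f$ vanishes at $0$ and at $\infty$.
\item[(ii)] $\cP_0\psi=e^{-\alpha}\psi$ and $e^{\alpha n}\cP_0^nf=\langle f,\psi\rangle\psi+O(e^{-c_1n})$.
\item[(iii)] If $0<\vartheta\le1$ and all $|\vartheta_j|\ge\vartheta$, then $e^{\alpha n}\cP_{\vartheta_1}\cdots\cP_{\vartheta_n}f\ll e^{-c_1n\vartheta^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_s$ be defined like $\cP_\vartheta f$, with time $s$ in place of $1$. Then $|f_s(y)|\le e^{-sy+s^3/3}$. The Dirichlet heat semigroup $D_s$ on $(0,\infty)$ satisfies $\|(D_sF)'\|_\infty\ll s^{-1/2}\|F\|_\infty$. So (i) follows from Duhamel's formula
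$$f_1=D_{1/2}f_{1/2}-(1+i\vartheta)\int_{1/2}^1D_{1-s}(yf_s)\,ds.$$

The operators $\cP_\vartheta$ are uniformly bounded from $L^\infty$ to $L^2$ and from $L^2$ to $L^\infty$. It therefore suffices to prove (ii) and (iii) in $L^2$. By the Feynman--Kac formula, $\cP_0$ is the exponential of the self-adjoint operator $d^2/dy^2-y$ with a Dirichlet condition at $0$. The spectrum of that operator consists of the zeros of $\Ai$, which are simple eigenvalues. This gives (ii).

Let $p_\vartheta(y,y')$ be the kernel of $\cP_\vartheta$, and let $y,y'\in[1,2]$. The Brownian bridge from $y$ to $y'$ stays in $(0,3)$ with probability $\gg1$. Its integral $U$ is Gaussian with fixed variance. For any real $\omega$, the probability that $\vartheta U+\omega$ lies within $\epsilon\min(1,|\vartheta|)$ of $2\pi\mathbb Z$ is thus $O(\epsilon)$. Taking $\epsilon$ small, we get
$$\EE\bigl[e^{-U}(1-\cos(\vartheta U+\omega));\ W>0\bigr]\gg\min(1,\vartheta^2).$$
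Consequently $|p_\vartheta|\le p_0-c_2\min(1,\vartheta^2)1_{[1,2]^2}$ for a small constant $c_2>0$. The right side is a symmetric kernel. By first order perturbation of the simple isolated eigenvalue $e^{-\alpha}$, its norm is at most $\exp(-\alpha-c_1\min(1,\vartheta^2))$, because $\int_1^2\psi>0$. This gives (iii).
\end{proof}

The next lemma describes $\mu_z$ on the scale $1/\delta$, and shows that it is equidistributed modulo $1$. For $k\in\mathbb Z$ let
$$\mu_z^k(f)=\int f(\delta x)e^{2\pi ikx}\,d\mu_z(x).$$

\begin{lemma}\label{Lmix}
We have $A(z)\asymp\mu_z^0(\psi)$, and $A(z')\asymp A(z)$ for $|z'-z|\le\tau$. Moreover,
\begin{equation}\label{mix}
\mu_z^k(f)=1_{k=0}\,\langle f,\psi\rangle\,\mu_z^0(\psi)+O\bigl(b^{-1/5}(1+k^2)\|f\|_\Lip A(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z'=z+\tau$ and $n=\int_z^{z'}b\,ds=2\delta^{-2}(1+O(\delta))$. We first show that
\begin{equation}\label{step2}
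\mu_{z'}^k(f)=e^{-2\pi ikn}\mu_z^k(\cP_{2\pi k/\eta}f)+O\bigl(b^{-1/4}(1+|k|)\|f\|_\Lip A(z)\bigr).
\end{equation}
By Lemma \ref{Ltransfer} we may use the Poisson model, started at $x=y/\delta$. There
\begin{equation}\label{path}
X_s=x+\mathcal N(r)-r-\int_z^sX,\qquad r=\int_z^sb,
\end{equation}
where $\mathcal N$ is a Poisson process of rate $1$. By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, $\mathcal N(r)-r$ can be coupled with a standard Brownian motion so that they differ by $O(\log b)$ on $[0,b]$, outside an event of probability $O(1/b)$.

If $y\le\log^2b$, it follows that outside such an event
$$\delta X_s=W_{r/n}+O(\delta\log^2b),\qquad\int_z^{z'}X\,ds=\frac1\eta\Bigl(\int_0^1W+O(\delta\log^2b)\Bigr),$$
with $W_0=y$. The minimum of $W$ has a bounded density. So the two survival events agree with probability $1-O(\delta\log^2b)$. As $\mathcal N$ is integer valued, \eqref{path} gives
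$$e^{2\pi ikX_{z'}}=e^{2\pi ik(x-n)}\exp\Bigl(-2\pi ik\int_z^{z'}X\,ds\Bigr).$$
This yields \eqref{step2} for these starting points. If $y>\log^2b$, both $\delta X$ and $W$ stay above $y/2$ with probability $1-O(1/b)$, and both weighted means are $O(1/b)$. Thus \eqref{step2} holds, and it holds separately for each starting point.

The map $z\mapsto z+\tau(z)$ is continuous and increasing. Hence every large $z$ lies on one of its orbits starting in $[Z,Z+1]$, where $Z$ is large and fixed. Along an orbit, the mass of $\{1\le\delta x\le2\}$ is at least a fixed multiple $\rho\in(0,e^{-\alpha}]$ of its previous value. This follows from \eqref{step2}, restricted to these starting points, with a tent function $f$ on $[1,2]$. The initial mass of this set is $\gg_Z1$, as one sees from powers of $2$. Lemma \ref{LBM}(i) gives $\cP_01\le C\psi+\rho/4$ for some $C$. So Lemma \ref{Lcone} applies to $A$ and $\mu^0(\psi)$, and shows that $A(z)\asymp\mu_z^0(\psi)$.

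By \eqref{step2}, each step now multiplies $\mu^0(\psi)$ by $e^{-\alpha}+O(b^{-1/4})$. Lemma \ref{Ltransfer} gives $A(z')\ll A(z)$ for $z\le z'\le z+1$, and the second assertion follows.

Finally, go back $\ell=\lfloor\log^4b\rfloor$ steps from $z$ and iterate \eqref{step2}. Over this range $b$ changes by a factor $1+o(1)$. After $j$ steps back, the mass is $\asymp e^{\alpha j}A(z)$. By Lemma \ref{LBM}, the test function then has Lipschitz norm $\ll(1+|k|)e^{-\alpha j}\|f\|_\Lip$. The errors therefore total $O(\ell b^{-1/4}(1+k^2)\|f\|_\Lip A(z))$. For the remaining term we use Lemma \ref{LBM}(ii) if $k=0$, and Lemma \ref{LBM}(iii) with $\vartheta\asymp1/\log b$ if $k\ne0$.
\end{proof}

\begin{lemma}\label{Lmass}
There is a constant $C>0$ such that
$$\mu_z^0(\psi)\sim C\delta^{-1/2}\exp\Bigl(\int^z\bigl(1-\alpha^*/\tau\bigr)\,ds\Bigr).$$
\end{lemma}

\begin{proof}
Let $f_z(x)=\Phi(\delta x;\alpha^*,\delta,\tau)$ and $M(z)=\mu_z(f_z)$. With $y=\delta x$, Lemma \ref{LAiry} gives
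$$f_z(x)=\kappa_0\psi(y)+O(\delta),\qquad\frac{\partial f_z(x)}{\partial z}=\frac{\delta'}\delta\,\kappa_0\,y\psi'(y)+O(\delta\xi').$$
In particular, $M(z)=\kappa_0\mu_z^0(\psi)(1+O(\delta))$. The weighted Poisson model has generator $\mathcal A$, and it can leave $[0,\infty)$ only through $0$, where $f_s$ vanishes. By Dynkin's formula,
$$T_{z,z'}f_{z'}-f_z=\int_z^{z'}T_{z,s}\Bigl(\frac{\partial f_s}{\partial s}+\Bigl(1-\frac{\alpha^*}\tau\Bigr)f_s\Bigr)ds.$$
Let $z\le z'\le z+\tau$, and integrate against $\mu_z$. We use Lemma \ref{Ltransfer}, and \eqref{mix} with $\langle y\psi',\psi\rangle=-1/2$, to obtain
$$M(z')-M(z)=\int_z^{z'}h(s)M(s)\,ds+O(\Delta_1M(z)),$$
where
$$h=1-\frac{\alpha^*}\tau-\frac{\delta'}{2\delta}+O(\xi'b^{-1/5}).$$
Since $\int_z^{z'}|h|\ll1$, Gronwall's inequality gives $M(z')=M(z)\exp(\int_z^{z'}h+O(\Delta_1))$. Multiply these relations over consecutive steps. The errors converge, because $\int^\infty\xi'e^{-\xi/5}\,ds$ and $\int^\infty(\Delta_1/\tau)\,ds$ are finite.
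\end{proof}

It remains to pass from $\mu_z$ to the probability of a crossing. Put
$$r_1=b^{-1/100},\qquad r_2=b^{-1/200},\qquad n_i=(r_i/\delta)^2,$$
and define $z_1<z_2<z$ by $\int_{z_1}^{z_2}b=n_1$ and $\int_{z_2}^zb=n_2$. Then $z-z_1\ll r_2^2\tau$. By Lemmas \ref{Lmix} and \ref{Lmass},
$$M_0:=\mu_{z_1}^0(\psi)\sim\mu_z^0(\psi)\asymp A(z).$$

\begin{lemma}\label{Llocal}
Apart from errors of total mass $O(b^{-10}M_0)$, the measure $f\mapsto\mu_{z_1}(T_{z_1,z_2}f)$ is bounded above on $[0,\infty)$, and below on $[0,1/\delta]$, by
$$\delta M_0\bigl(\psi(\delta x)\pm Cr_1\log b\bigr)\,dx.$$
\end{lemma}

\begin{proof}
The difference between $\delta(z_1)$ and $\delta(z)$ is absorbed by the error term. First ignore the weight and the barrier. With $h=z_2-z_1\sim n_1/b$ we have
$$e^hX_{z_2}=X_{z_1}+U,\qquad U=\sum e^{s_i-z_1}-\int_{z_1}^{z_2}be^{s-z_1}\,ds.$$
Let $\|\cdot\|$ denote the distance to the nearest integer. The characteristic function of $U$ has modulus
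$$\exp\Bigl(-\int_{z_1}^{z_2}b\,\bigl(1-\cos(\omega e^{s-z_1})\bigr)ds\Bigr)\le\exp\bigl(-c_3n_1\min(1,\|\omega/2\pi\|^2+\omega^2h^2)\bigr),$$
where $c_3>0$. Discard the event that there are fewer than two jumps, which has probability $O(n_1e^{-n_1})$. The remaining part of the characteristic function is $O(e^{-n_1}b^2/\omega^2)$ for $|\omega|\ge b$, since $\int b\exp(i\omega e^{s-z_1})\,ds\ll b/|\omega|$. So it is integrable, and its modulus has integral $O(b^{-10})$ outside the set of
$$\omega=2\pi k+\delta\omega',\qquad k\in\mathbb Z,\quad|k|\le r_1^{-3}\log^2b,\quad|\omega'|\le r_1^{-1}\log b.$$

On this set we apply \eqref{mix} with $f(y)=e^{i\omega'y}$. It shows that the Fourier transforms of $\mu_{z_1}$ and of $\delta M_0\psi(\delta x)\,dx$ differ by
$$O\bigl(b^{-1/5}(1+k^2)(1+|\omega'|)M_0\bigr).$$
Here we used that the second transform is $O(\delta M_0)$ when $k\ne0$. By Fourier inversion, the two resulting densities of $X_{z_1}+U$ differ by
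$$\ll\delta M_0\,b^{-1/5}r_1^{-11}\log^8b\ll\delta M_0r_1.$$
Extended by zero, $\psi$ is Lipschitz on $\mathbb R$, and $\EE|\delta U|\ll r_1$. Hence $X_{z_2}$ has density $\delta M_0(\psi(\delta x)+O(r_1))$. This proves the upper bound.

Outside an event of probability $O(b^{-10})$, we have $|\mathcal N(r)-r|\le\sqrt{n_1}\log b$ for $r\le n_1$. By \eqref{path}, a path which ends in $[C'\sqrt{n_1}\log b,1/\delta]$ then stays in $(0,2/\delta)$, and its weight is $1+O(r_1^2)$. This proves the lower bound on that interval. For smaller $x$ it is trivial, since $\psi(\delta x)\ll r_1\log b$.
\end{proof}

\begin{lemma}\label{Lcross2}
If $t=\log u=g(v)$, then
$$\Pi(u)\sim\tfrac12\psi'(0)\,\delta^2e^{-\Xi(z)}\mu_z^0(\psi).$$
Crossings up to time $z_1$ contribute $o(\Pi(u))$.
\end{lemma}

\begin{proof}
A crossing at time $s$ occurs at the position
$$\chi(s)=\frac{t-g(e^s)}{e^s}-1.$$
It requires $s<z$, and then $\chi(s)\ge\int_s^zb-1$. As $\xi$ varies by $o(1)$ on $[z_1,z]$,
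\begin{equation}\label{wt}
\exp\bigl(\Xi(z)-\Xi(s)-\xi(s)\chi(s)\bigr)\le b\exp\Bigl(-\frac12\int_s^zb\Bigr)\qquad(z_1\le s\le z).
\end{equation}
A path with a crossing by time $z_1$ is alive at that time, and has $X_{z_1}\ge\chi(z_1)$. By \eqref{wt}, this has probability $O(b^{-10}e^{-\Xi(z)}M_0)$.

For later crossings, we apply \eqref{LR} from time $z_1$ up to the time $s$ of the crossing. Their contribution to $e^{\Xi(z)}\Pi(u)$ becomes a $\tilde\PP$-mean, integrated against $\mu_{z_1}$. The weight is $\exp(-\int\eta X)$ times the left side of \eqref{wt}, so it is at most $b$. We pass to the Poisson model as in Lemma \ref{Ltransfer}. The existence of a crossing can be affected only if, for some $i$, one of
$$S(w_i-)-g(w_i),\quad S(w_i-)+w_i-t,\quad S(w_i)+w_i-t,\quad S(w_i)-S^*$$
is $O(b\Delta(e^{z_1})^{1/4})$, where $S^*=g(t-S^*)$. Each of these conditions again confines $w_i$ to a short interval, and the total error is $O(b\Delta_1M_0)$. Crossings between $z_1$ and $z_2$ are negligible by \eqref{wt}. Therefore
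\begin{equation}\label{PiH}
e^{\Xi(z)}\Pi(u)=\mu_{z_1}(T_{z_1,z_2}H)+O(b^{-9}M_0).
\end{equation}
Here $H(x)$ is $\exp(\Xi(z)-\Xi(z_2)-\xi(z_2)x)$ times the probability of a crossing, for a path which starts from $X_{z_2}=x$ and has Poisson jumps of rate $1$. By \eqref{wt}, $H\le b$.

We integrate $H$ by reversing time. Consider a path with jumps at $s_1<\dots<s_{k-1}$ and a crossing at $s_k$. Its probability element is $e^{z_2-s_k}ds_1\cdots ds_{k-1}$, and
$$g(e^{z_2})+xe^{z_2}+e^{s_1}+\dots+e^{s_k}=t,\qquad|dx|=e^{s_k-z_2}\,ds_k.$$
The product of the two elements is $ds_1\cdots ds_k$. Adding a jump at $s_k$ produces a path $\hat X\ge0$ on $[z_2,z]$ with $\hat X_z=0$. We now change the rate of the jumps to $b$, as in \eqref{LR}. For $F\ge0$ this gives
\begin{equation}\label{dual}
\int_0^\infty FH\,dx=e^{z-z_2}\,\EE\Bigl[F(\hat X_{z_2})\exp\Bigl(-\int_{z_2}^z\eta\hat X\Bigr);\ \hat X\ge0,\ k\ge1\Bigr],
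\end{equation}
where
$$\hat X_s=Z(r)+\int_s^z\hat X,\qquad Z(r)=r-\mathcal N(r),\qquad r=\int_s^zb.$$

Outside an event of probability $O(b^{-10})$, we have $k\ge1$ and $|Z|\le\sqrt{n_2}\log b$ on $[0,n_2]$. Then $|\hat X-Z|\le\epsilon$ with $\epsilon=O(r_2^3)$, and both $\delta\hat X$ and $\int\eta\hat X$ are $o(1)$. Moreover, $Z\ge0$ implies $\hat X\ge0$, which in turn implies $Z+\epsilon\ge0$.

The ballot theorem \cite{Tak} states that, given $Z(n)$, the probability that $Z\ge0$ on $[0,n]$ is $\max(Z(n),0)/n$. Consequently
$$\PP(Z\ge0\text{ on }[0,n])\ll n^{-1/2},\qquad\EE[Z(n);\ Z\ge0\text{ on }[0,n]]\to\tfrac12.$$
The same holds for $Z+\epsilon$ as $\epsilon\to 0$. Indeed, a non-negative path $Z$ has no jump in $[0,\epsilon]$, an event of probability $e^{-\epsilon}$, and then restarts from $\epsilon$. Thus \eqref{dual} gives
$$\int_0^\infty H\,dx\ll\frac\delta{r_2},\qquad\int_0^{1/\delta}\psi(\delta x)H\,dx\sim\int_0^\infty\psi(\delta x)H\,dx\sim\tfrac12\psi'(0)\delta.$$
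Since $r_1\log b=o(r_2)$, the lemma follows from \eqref{PiH} and Lemma \ref{Llocal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t=\log x=g(v)$. Lemmas \ref{Lmass} and \ref{Lcross2} and the definition \eqref{L2} give, for some $C>0$,
\begin{equation}\label{Pi}
\Pi(x)\sim C\Bigl(\frac\eta b\Bigr)^{1/2}\exp\Bigl(-\int^z\Lambda(b,\eta)\,ds\Bigr).
\end{equation}
As $dz/dt=1/(bv)$, the logarithm of the right side has derivative $O(\xi/v)=o(1)$ with respect to $t$. Hence $\Pi(u)\sim\Pi(x)$ uniformly for $x/2\le u\le x$.

Consider the sum over $m$ in Lemma \ref{Lcount}. If $\log(x/m)\le e^{z_1}$, then $\mathcal E_m$ is a crossing by time $z_1$. These terms contribute $o(\Pi(x))$. The other terms have $\Delta(\log(x/m))\ll b^{-10}$. Every $m$ in the sum satisfies
$$\log m\ge t-2v\ge g(e^{z-3/b}),$$
so on $\mathcal E_m$ the path is alive at time $z-3/b$. It follows that
$$\sum_m\PP(\mathcal E_m)\le e^{-\Xi(z-3/b)}A(z-3/b)\ll b^4\,\Pi(x).$$
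The error term in Lemma \ref{Lcount} is therefore $o(x\Pi(x))$. Since $\theta$ eventually increases to infinity, $B(x)=B^*(x)+O(1)$. Summing over dyadic intervals gives $B(x)\sim e^\gamma x\Pi(x)$.

Finally, $\Lambda(b)=\Lambda(b,\xi)$ and $\xi-\eta=\xi'$. So \eqref{L2} and \eqref{Rb} give
$$\Lambda(b,\eta)=\Lambda(b)-\alpha(b/2)^{1/3}(\xi^{2/3}-\eta^{2/3})+\xi'/6+O(\delta\xi').$$
The error term is integrable, and the term $\xi'/6$ contributes a factor $b^{-1/6}$ to \eqref{Pi}. This proves \eqref{main2}.
\end{proof}

\section{Proof of Corollaries \ref{C1}, \ref{C2} and \ref{C3}}

Part (i) of Corollary \ref{C1} follows from \eqref{main1}, because $\Lambda'\asymp1$ near $1/a$. In part (ii), we take $\beta_0=1/(au)$ with $u=\log\log n$. By \eqref{small}, $\Lambda(\beta(n))=e^{-\gamma}/(au)+O(u^{-2}\log u)$, and we insert this in \eqref{main1}.

In Corollary \ref{C2} we have $g(v)=v^{1+r}$, so that $b=(1+r)v^r$, $\eta=\log b-r$ and $dz=db/(rb)$. The result follows on integrating \eqref{L2} in \eqref{Pi}, the term $R/\tau$ being integrable by \eqref{Rb}.

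For Corollary \ref{C3}, recall that logarithmico-exponential functions are eventually smooth and monotone, and that their class is closed under differentiation \cite{Hardy}. If $\beta$ is bounded, Theorem \ref{T1}(ii) applies, with $\beta_0=\beta$ for large $n$.

Otherwise $g(v)/v\to\infty$. Let $h(t)=\log\theta(e^t)$, so that $b=1/h'$ and $d/dz=(h/h')\,d/dt$. Then $b$, $\xi'/\xi$ and $\xi''/\xi'$ are logarithmico-exponential functions of $t$. In particular, $b$ eventually increases to infinity. The lower bound for $\theta$ gives $g(v)\le\exp(v^{\sigma_0})$ with $\sigma_0<3/5$. As $g'(v)\le g(v+1)$, we have $\xi\ll e^{\sigma_0z}$. The ratios $\xi'/\xi$ and $\xi''/\xi'$ have limits in $[-\infty,\infty]$. A negative limit would make $\xi$ bounded, and a limit exceeding $\sigma_0$ would contradict the last estimate. Hence \eqref{hyp} holds for any $\sigma\in(\sigma_0,3/5)$, and Theorem \ref{T2} applies.

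\end{document}
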